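\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ph}{\varphi}
\newcommand{\ro}{\varrho}
\newcommand{\sub}{\subseteq}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}

\begin{document}

\title[A short proof of the boundary Harnack inequality]{A short proof of the boundary Harnack inequality for Markov processes with jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the boundary Harnack inequality of Bogdan, Kumagai and Kwa\'snicki for Markov processes with jumps on metric measure spaces. The assumptions are unchanged, the open set is arbitrary, and the constant is no larger than the original one. We sweep a harmonic function onto an annulus and bound the total mass of the resulting charge by integration by parts. No regularization of the exit distribution and no boundary estimate of a Green function is needed.
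\end{abstract}

\maketitle

\section{Introduction}\label{sec:int}

The boundary Harnack inequality (BHI) compares two nonnegative harmonic functions near a piece of the boundary on which both vanish. It says that their ratio varies there by at most a fixed factor. For diffusions this depends on the shape of the domain. For processes with sufficiently many jumps it holds in every open set, because a single jump can carry the process away from the boundary.

The case of the Laplacian in Lipschitz domains was settled in 1977--78 by B.~Dahlberg, A.~Ancona and J.-M.~Wu (\cite{D, A, W}). For the fractional Laplacian, K.~Bogdan treated Lipschitz domains in 1997 (\cite{B}), and K.~Bogdan, T.~Kulczycki and M.~Kwa\'snicki treated arbitrary open sets in 2008 (\cite{BKuK}). In 2012 K.~Bogdan, T.~Kumagai and M.~Kwa\'snicki (\cite[Theorem~3.5]{BKK}) proved the following statement for a Hunt process $X_t$ on a metric measure space $\X$, under four assumptions which we recall in Section~\ref{sec:amr}.
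\medskip
\begin{enumerate}
\item[(BHI)] For $x_0 \in \X$ and $0 < r < R < R_0$ there is a constant $C = C(x_0, r, R)$ with the following property. If $D \sub B(x_0, R)$ is open, and $f, g \ge 0$ are regular harmonic in $D$ and equal to zero on $B(x_0, R) \setminus D$, then
\begin{equation}\label{eq:bhi}
 f(x) g(y) \le C f(y) g(x), \qquad x, y \in B(x_0, r).
\end{equation}
\end{enumerate}
\medskip
Here $R_0$ is a localization radius, and $f$ is \emph{regular harmonic} in $D$ if $f(x) = \ex_x f(X_{\tau_D})$ for $x \in D$, where $\tau_D$ is the first exit time from $D$.

The difficulty lies in a local supremum estimate, which bounds $f$ near $x_0$ by a weighted integral of $f$. In \cite[Section~4]{BKK} it is obtained by killing the process at a rate that explodes at the edge of the support of a bump function. One then has to prove that the additive functional explodes too, estimate the Green function of the subprocess up to that edge, and show that the edge carries no mass.

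Other approaches have appeared since. In 2019 X.~Ros-Oton and J.~Serra treated stable-like operators in non-divergence form (\cite{RS}). In 2024 S.~Cao and Z.-Q.~Chen used the box method to dispense with duality, assuming instead scale-invariant bounds for jumps and exit times (\cite{CC}). The work closest to ours is the 2026 paper of Z.-Q.~Chen and J.-M.~Wang (\cite{CW2}). Under hypotheses weaker than those of \cite{BKK}, they prove BHI for $r = R/32$. They combine their earlier representation of harmonic functions in terms of Green functions (\cite{CW1}) with two-sided estimates of the Green function of $D$ near the boundary.

Our aim is a simpler proof of (BHI), for all $r < R$ and with an explicit constant no larger than that of \cite{BKK}. A one-line identity writes $f$ as the Green potential of a function carried by an annulus, plus a remainder which in the limit comes from jumps over the annulus. We only need the \emph{total mass} of that function, and this is bounded by testing against a bump function. Thus we use neither a representation theorem nor the boundary behavior of any Green function. Besides the basic properties of Hunt processes, we quote only Dynkin's formula and the duality of killed semigroups.

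The ingredients have classical sources. Sweeping by means of a large killing rate goes back to G.~A.~Hunt (\cite{H}). Bounding a mass by testing against a cutoff function is familiar from elliptic equations (see, e.g., \cite{CFMS}), and a related integration by parts occurs in \cite[Lemma~4.6]{BKK}. The passage from the supremum estimate to BHI is that of \cite{BKuK, BKK}, and we reproduce it in full. Our contribution is the proof of the supremum estimate.

Section~\ref{sec:amr} contains the assumptions and an estimate of jumps. In Section~\ref{sec:bhi} we state the supremum estimate (Theorem~\ref{th:sup}) and derive BHI from it (Theorem~\ref{th:bhi}). Theorem~\ref{th:sup} is proved in Section~\ref{sec:sweep}.

\section{Assumptions and Preliminaries}\label{sec:amr}

The setting is that of \cite{BKK}. Closed bounded subsets of the metric space $(\X, d)$ are compact, and $m$ is a Radon measure with full support. We write $\pair{u}{w} = \int u w \, dm$. The radius $R_0 \in (0, \infty]$ is such that no ball $B(x, 2r)$ with $r < R_0$ covers $\X$. Given $x_0 \in \X$, we put
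\[
 B_r = B(x_0, r), \quad \overline{B}_r = \{x : d(x_0, x) \le r\}, \quad
 A(r, R) = B_R \setminus \overline{B}_r, \quad \overline{A}(r, R) = \overline{B}_R \setminus B_r .
\]
Constants may depend on $x_0$, which we omit from the notation. Functions are universally measurable. Nonnegative functions may be infinite, and $0 \cdot \infty = 0$.

Let $X_t$ be a Hunt process on $\X$ with semigroup $T_t$. All functions vanish at the cemetery point. For an open set $U$ we let $\tau_U = \inf\{t \ge 0 : X_t \notin U\}$ and
\[
 T^U_t u(x) = \ex_x(u(X_t); t < \tau_U), \qquad G_U u = \int_0^\infty T^U_t u \, dt, \qquad H_U u(x) = \ex_x u(X_{\tau_U}).
\]

\begin{assumption}\label{as:dual}
The process $X_t$ has a dual Hunt process $\hat{X}_t$ relative to $m$, in the sense of \cite[VI.1]{BG}. Both semigroups are Feller and strong Feller, and the semi-polar sets of $X_t$ are polar.
\end{assumption}

A hat marks the objects that belong to $\hat{X}_t$. Let $\A$ be the generator of $T_t$ on $C_0(\X)$, with domain $\dom(\A)$. We quote two standard results. The first is Dynkin's formula (\cite[(5.8)]{Dy}): if $u \in \dom(\A)$ and $\sigma$ is a stopping time with $\ex_x \sigma < \infty$, then
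\begin{equation}\label{eq:dynkin}
 \ex_x u(X_\sigma) = u(x) + \ex_x \int_0^\sigma \A u(X_t) \, dt ,
\end{equation}
and likewise for $\hat{X}_t$. The second is the duality of killed semigroups (\cite[Theorem~13.25 and Remark~13.26]{ChW}): for every open $U \sub \X$,
\begin{equation}\label{eq:dual}
 \pair{T^U_t u}{w} = \pair{u}{\hat{T}^U_t w}, \qquad u, w \ge 0, \ t > 0 .
\end{equation}
As part of the dual setting, the kernel of $G_U$ has a density $G_U(x, y) = \hat{G}_U(y, x)$ with respect to $m$, called the Green function.

\begin{assumption}\label{as:bump}
Some linear subspace $\dom \sub \dom(\A) \cap \dom(\hat{\A})$ has the following property. Whenever a compact set $K$ lies in an open set $W$, there is $\ph \in \dom$ such that $\ind_K \le \ph \le \ind_W$ and $m(\partial\{\ph > 0\}) = 0$.
\end{assumption}

We call such $\ph$ a \emph{bump function} for $(K, W)$. Taking the infimum over all of them, we define
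\[
 \ro(K, W) = \inf_\ph \sup_{x \in \X} \max(\A \ph(x), \hat{\A} \ph(x)) .
\]
This number is finite, and it is nonnegative if $W \ne \X$. The indicator of a compact subset of $W$ is a bounded pointwise limit of bump functions supported in one compact subset of $W$. This gives the following uniqueness principle.
\begin{enumerate}
\item[(U)] Two measures on an open set $W$ are equal if they assign the same finite integral to every bump function with compact support in $W$.
\end{enumerate}

The L\'evy kernel of $X_t$ is defined by $\int u(y) \nu(x, dy) = \lim_{t \searrow 0} T_t u(x) / t$ for $u \in C_c(\X)$ and $x$ outside the support of $u$. If also $u \in \dom$, this limit is $\A u(x)$.

\begin{assumption}\label{as:levy}
The L\'evy kernels of $X_t$ and $\hat{X}_t$ have densities with respect to $m$, and $\nu(x, y) = \hat{\nu}(y, x) > 0$ for $x \ne y$. For each center $x_0$ and $0 < r < R < R_0$ there is $c_\nu = c_\nu(r, R) \ge 1$ such that
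\begin{equation}\label{eq:nu}
 c_\nu^{-1} \nu(x_0, y) \le \nu(x, y) \le c_\nu \nu(x_0, y), \qquad x \in B_r, \ y \in \X \setminus B_R ,
\end{equation}
and the same inequalities hold for $\hat{\nu}$.
\end{assumption}

Applied with other centers, this shows that $\nu(x_0, \cdot) = \hat{\nu}(\cdot, x_0)$ and $\hat{\nu}(x_0, \cdot) = \nu(\cdot, x_0)$ are locally bounded away from zero on $\X \setminus \{x_0\}$. By compactness,
\[
 c_0(r, R) = \inf_{y \in \overline{A}(r, R)} \min(\nu(x_0, y), \hat{\nu}(x_0, y)) > 0, \qquad 0 < r < R .
\]

\begin{assumption}\label{as:green}
For each center $x_0$ and $0 < r < p < R < R_0$,
\[
 c_G(r, p, R) = \sup\{\max(G_{B_R}(x, y), \hat{G}_{B_R}(x, y)) : x \in B_r, \ y \in \X \setminus B_p\} < \infty .
\]
\end{assumption}

These four assumptions are in force from now on. For $f \ge 0$ we write
\[
 I_q(f) = \int_{\X \setminus B_q} f(y) \nu(x_0, y) \, m(dy) .
\]
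The next lemma is a form of the Ikeda--Watanabe formula (\cite{IW}).

\begin{lemma}\label{lem:jump}
Let $0 < p < q < R_0$, $c_\nu = c_\nu(p, q)$ and $x \in B_p$. Let $\sigma$ be a stopping time such that, $\pr_x$-a.s., $X_t \in B_p$ for almost every $t < \sigma$. Then $\ex_x \sigma \le c_\nu / I_q(1) < \infty$, and for $f \ge 0$,
\begin{equation}\label{eq:jump}
 c_\nu^{-1} I_q(f) \, \ex_x \sigma \le \ex_x(f(X_\sigma); X_\sigma \notin B_q) \le c_\nu I_q(f) \, \ex_x \sigma .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $\ex_x \sigma < \infty$. For a bump function $\ph$ with compact support in $\X \setminus \overline{B}_p$, formula \eqref{eq:dynkin} reads
\[
 \ex_x \ph(X_\sigma) = \int_\X \ph(y) \Bigl( \ex_x \int_0^\sigma \nu(X_t, y) \, dt \Bigr) m(dy) .
\]
By (U), the expression in parentheses is the density of $X_\sigma$ on $\X \setminus \overline{B}_p$, and \eqref{eq:nu} gives \eqref{eq:jump}. For general $\sigma$, the case just proved yields $I_q(1) \, \ex_x \min(\sigma, n) \le c_\nu$ for all $n$. Since the open set $\X \setminus \overline{B}_q$ is nonempty, $I_q(1) > 0$. Hence $\ex_x \sigma \le c_\nu / I_q(1) < \infty$.
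\end{proof}

The lemma applies to $\hat{X}_t$ as well. In particular,
\[
 c_\tau(R) = \sup_{x \in B_R} \max(\ex_x \tau_{B_R}, \hat{\ex}_x \hat{\tau}_{B_R}) < \infty, \qquad 0 < R < R_0 .
\]

\section{Boundary Harnack inequality}\label{sec:bhi}

We first state the local supremum estimate, whose proof occupies Section~\ref{sec:sweep}. For $0 < q < R < \tilde{R} < R_0$ let
\begin{equation}\label{eq:kappa}
 \kappa(q, R, \tilde{R}) = \max\Bigl( \frac{\ro(\overline{B}_q, B_R)}{c_0(q, \tilde{R})}, \ c_\nu(R, \tilde{R}) \, m(B_R) \Bigr) .
\end{equation}

\begin{theorem}\label{th:sup}
Let $0 < r < R < R_0$ and let $D \sub B_R$ be open. If $f \ge 0$ is regular harmonic in $D$ and vanishes on $B_R \setminus D$, then $f \le c_*(r, R) \, I_r(f)$ on $B_r$, where
\begin{equation}\label{eq:cstar}
 c_*(r, R) = \inf_{r < p < q < R < \tilde{R} < R_0} \bigl( c_G(r, p, R) \, \kappa(q, R, \tilde{R}) + c_\tau(R) \, c_\nu(p, q) \bigr) .
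\end{equation}
\end{theorem}

BHI now follows by approximate factorization, as in \cite[Section~3]{BKK}.

\begin{theorem}\label{th:bhi}
Under Assumptions~\ref{as:dual}--\ref{as:green}, {\rm (BHI)} holds with
\begin{equation}\label{eq:C}
 C = \inf_{r < p < q < R < \tilde{r}} c_\nu(p, q)^2 \bigl( c_\nu(p, q) + \ro(\overline{A}(p, q), A(r, \tilde{r})) \, c_*(q, R) \bigr)^2 .
\end{equation}
\end{theorem}

\begin{proof}
Fix $p, q, \tilde{r}$ as in \eqref{eq:C}, and abbreviate the three constants there to $c_\nu$, $\ro$ and $c_*$. Let $x \in B_r$ and $\tau = \tau_{D \cap B_p}$. A bump function $\ph$ for $(\overline{A}(p, q), A(r, \tilde{r}))$ vanishes at $x$, so by \eqref{eq:dynkin},
\[
 \pr_x(X_\tau \in \overline{A}(p, q)) \le \ex_x \ph(X_\tau) \le \ex_x \tau \, \sup \A \ph .
\]
Hence this probability is at most $\ro \, \ex_x \tau$. By the strong Markov property, and because $f = 0$ on $B_p \setminus D$,
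\[
 f(x) = \ex_x(f(X_\tau); X_\tau \in B_q \setminus B_p) + \ex_x(f(X_\tau); X_\tau \notin B_q) .
\]
Theorem~\ref{th:sup} gives $f \le c_* I_q(f)$ on $B_q$, so the first term is at most $\ro \, c_* I_q(f) \, \ex_x \tau$. Lemma~\ref{lem:jump} estimates the second term from both sides. Therefore
\[
 c_\nu^{-1} I_q(f) \, \ex_x \tau \le f(x) \le (c_\nu + \ro \, c_*) \, I_q(f) \, \ex_x \tau, \qquad x \in B_r .
\]
The same is true of $g$. Using the upper bounds for $f(x)$, $g(y)$ and the lower bounds for $f(y)$, $g(x)$, we obtain \eqref{eq:bhi}.
\end{proof}

\begin{remark}\label{rem:const}
Theorem~\ref{th:bhi} contains \cite[Theorem~3.5]{BKK} together with its explicit constant. In our notation, the constant given by \cite[(3.9)--(3.11)]{BKK} is
\[
 C' = \inf_{r < p < q < R < \tilde{r}} \bigl( c_\nu(p, q) + \ro(\overline{A}(p, q), A(r, \tilde{r})) \, c'(q, R) \bigr)^4 ,
\]
where
\[
 c'(r, R) = \inf_{r < p < q < R < \tilde{R} < R_0} 2 \Bigl( c_G(r, p, R) + \frac{c_\tau(R) \, c_\nu(p, q)^2}{m(B_p)} \Bigr) \kappa(q, R, \tilde{R}) .
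\]
Since $c_\nu \ge 1$ and $\kappa(q, R, \tilde{R}) \ge m(B_R) \ge m(B_p)$, we have $c_* \le c'/2$, and so $C \le C'$. In particular, the scale-invariance under stable-like scaling (\cite[Theorem~5.4]{BKK}), which is read off from $C'$, is retained.
\end{remark}

\begin{remark}
The supremum estimate in \cite[Theorem~3.4]{BKK} is stated for all nonnegative regular subharmonic functions. BHI needs only the functions in Theorem~\ref{th:sup}, and we do not reprove the more general estimate. Our argument relies on bump functions, so it does not cover the weaker hypotheses of \cite{CW2}.
\end{remark}

\section{Sweeping onto an annulus}\label{sec:sweep}

We begin with an informal description of the proof of Theorem~\ref{th:sup}. Split the expectation that defines $f$ according to whether the path spends time in an annulus $S$ before leaving $D$. Paths that do not must jump over $S$, and Lemma~\ref{lem:jump} controls their contribution $v$. The other paths contribute the Green potential of a charge on $S$. Near $x_0$, this potential is at most $c_G$ times the total charge. Finally, $\A v$ dominates the charge in $B_R$, because killing on $B_R \setminus D$ only makes $v$ more subharmonic. So the total charge is at most $\pair{\A v}{\ph} = \pair{v}{\hat{\A} \ph}$ for a bump function $\ph$ equal to $1$ on $S$. In the actual proof we discount the time spent in $S$ at a finite rate $\lambda$, which keeps all functions bounded.

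\medskip

Fix $0 < r < p < q < R < \tilde{R} < R_0$. Let $B = B_R$ and $S = B_q \setminus B_p$, let $D \sub B$ be open, and let $\ph$ be a bump function for $(\overline{B}_q, B)$. Let $F \ge 0$ be a bounded function with bounded support which vanishes on $B$, and put
\[
 f = H_D F, \qquad h = H_B F .
\]
For $\lambda > 0$ we define
\[
 L_t = \int_0^t \ind_S(X_s) \, ds, \qquad v_\lambda(x) = \ex_x\bigl( e^{-\lambda L_{\tau_D}} F(X_{\tau_D}) \bigr), \qquad g_\lambda = \lambda \ind_S v_\lambda .
\]
The functions $f$, $h$ and $v_\lambda$ are bounded and equal to $F$ outside $B$. Moreover $0 \le v_\lambda \le f$, and $f = 0$ on $B \setminus D$. Hence $g_\lambda$ is bounded and vanishes outside $S \cap D$.

\begin{lemma}\label{lem:sweep}
We have $f = v_\lambda + G_D g_\lambda$.
\end{lemma}

\begin{proof}
Multiply the identity
\[
 1 - e^{-\lambda L_{\tau_D}} = \int_0^{\tau_D} \lambda \ind_S(X_t) \, e^{-\lambda (L_{\tau_D} - L_t)} \, dt
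\]
by $F(X_{\tau_D})$, take expectations, and use the Markov property at time $t$.
\end{proof}

\begin{lemma}\label{lem:over}
For $x \in B_p$ we have $\lim_{\lambda \to \infty} v_\lambda(x) \le c_\tau(R) \, c_\nu(p, q) \, I_q(f)$.
\end{lemma}

\begin{proof}
The limit equals $\ex_x(F(X_{\tau_D}); L_{\tau_D} = 0)$. Consider the stopping time
\[
 \sigma = \min\bigl(\tau_{D \cap B_q}, \ \inf\{t : L_t > 0\}\bigr) \le \tau_D .
\]
Since $L_\sigma = 0$, we have $X_t \in B_p$ for almost every $t < \sigma$. Suppose that $L_{\tau_D} = 0$, so that $\sigma = \tau_{D \cap B_q}$. If also $X_\sigma \in B_q$, then $X_\sigma \in B_q \setminus D$, whence $\sigma = \tau_D$ and $F(X_{\tau_D}) = 0$. Thus the limit is at most
\[
 \ex_x(F(X_{\tau_D}); X_\sigma \notin B_q) = \ex_x(f(X_\sigma); X_\sigma \notin B_q) ,
\]
where we used the strong Markov property. Now apply Lemma~\ref{lem:jump} and $\ex_x \sigma \le c_\tau(R)$.
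\end{proof}

The next lemma says that $\A h = 0$ in $B$ in the weak sense.

\begin{lemma}\label{lem:weak}
We have $\pair{h}{\hat{\A} \ph} = 0$.
\end{lemma}

\begin{proof}
Let $u$ be any bump function with compact support. By \eqref{eq:dynkin}, $H_B u = u + G_B \A u$. Since $\ph$ vanishes outside $B$, the dual formula gives $\hat{G}_B \hat{\A} \ph = -\ph$. Integrating \eqref{eq:dual} in $t$, we get
\[
 \pair{H_B u}{\hat{\A} \ph} = \pair{u}{\hat{\A} \ph} + \pair{\A u}{\hat{G}_B \hat{\A} \ph} = \pair{u}{\hat{\A} \ph} - \pair{\A u}{\ph} = 0 .
\]
The last equality is the derivative at $t = 0$ of \eqref{eq:dual} with $U = \X$. All the integrands are bounded and have bounded support. By (U), the two measures $E \mapsto \pair{H_B \ind_E}{(\hat{\A} \ph)^\pm}$ coincide. Integrating $F$ against them proves the lemma.
\end{proof}

We come to the main step, a bound for the total charge which is uniform in $\lambda$ and $D$.

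\begin{lemma}\label{lem:mass}
We have $\int g_\lambda \, dm \le \pair{v_\lambda}{\hat{\A} \ph}$.
\end{lemma}

\begin{proof}
Write $v = v_\lambda$, $g = g_\lambda$ and $w = h - v$, and let $t > 0$. If $F(X_{\tau_D}) > 0$, then $X_{\tau_D} \notin B$, so $\tau_D = \tau_B$. Hence, by the Markov property,
\[
 (f - T^D_t f)(x) = \ex_x(F(X_{\tau_D}); \tau_D \le t) \le \ex_x(F(X_{\tau_B}); \tau_B \le t) = (h - T^B_t h)(x) .
\]
Together with Lemma~\ref{lem:sweep} and $T^D_t v \le T^B_t v$, this gives
\[
 \int_0^t T^D_s g \, ds = G_D g - T^D_t G_D g = (f - T^D_t f) - (v - T^D_t v) \le w - T^B_t w .
\]
We integrate this against $\ph$ and use \eqref{eq:dual}:
\[
 \int_0^t \pair{g}{\hat{T}^D_s \ph} \, ds \le \pair{w}{\ph - \hat{T}^B_t \ph} = - \int_0^t \pair{w}{\hat{T}^B_s \hat{\A} \ph} \, ds .
\]
The equality is Dynkin's formula for $\hat{X}_t$ at the time $\min(t, \hat{\tau}_B)$; recall that $\ph = 0$ outside $B$.

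Now divide by $t$ and let $t \searrow 0$. The bounded functions $g$ and $w$ vanish outside $D$ and $B$, respectively. By the right-continuity of paths, $\hat{T}^D_s \ph \to \ph$ on $D$ and $\hat{T}^B_s \hat{\A} \ph \to \hat{\A} \ph$ on $B$, boundedly, as $s \searrow 0$. Therefore, by Lemma~\ref{lem:weak},
\[
 \pair{g}{\ph} \le - \pair{w}{\hat{\A} \ph} = \pair{v}{\hat{\A} \ph} .
\]
Since $\ph = 1$ on $S$, the left-hand side is $\int g \, dm$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sup}]
The function $f$ in the theorem equals $H_D F$ with $F = f \ind_{\X \setminus B}$. Replacing $F$ by $\min(F, n) \ind_{B_n}$ and using monotone convergence, we may assume that $F$ is bounded and has bounded support, as above.

On $B_q$ the function $\ph$ attains its maximum, so $\hat{\A} \ph \le 0$ there. For $y \in \overline{A}(q, \tilde{R})$ we have $\nu(x_0, y) \ge c_0(q, \tilde{R})$. For $y \notin B_{\tilde{R}}$, by \eqref{eq:nu},
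\[
 \hat{\A} \ph(y) = \int_B \ph(z) \nu(z, y) \, m(dz) \le c_\nu(R, \tilde{R}) \, m(B) \, \nu(x_0, y) .
\]
Consequently,
\[
 (\hat{\A} \ph)^+ \le \kappa_\ph \, \ind_{\X \setminus B_q} \, \nu(x_0, \cdot),
\]
where $\kappa_\ph$ is given by \eqref{eq:kappa} with $\sup \hat{\A} \ph$ in place of $\ro(\overline{B}_q, B_R)$. Since $0 \le v_\lambda \le f$, Lemma~\ref{lem:mass} yields $\int g_\lambda \, dm \le \kappa_\ph I_q(f)$. Taking the infimum over $\ph$, we may replace $\kappa_\ph$ by $\kappa(q, R, \tilde{R})$.

Let $x \in B_r$. As $g_\lambda$ vanishes on $B_p$, Lemma~\ref{lem:sweep} and Assumption~\ref{as:green} give
\[
 f(x) \le G_B g_\lambda(x) + v_\lambda(x) \le c_G(r, p, R) \, \kappa(q, R, \tilde{R}) \, I_q(f) + v_\lambda(x) .
\]
We let $\lambda \to \infty$ and apply Lemma~\ref{lem:over}. Since $I_q(f) \le I_r(f)$, taking the infimum over $p$, $q$ and $\tilde{R}$ gives the estimate with the constant \eqref{eq:cstar}.
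\end{proof}

\end{document}
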